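\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\vol}{vol}

\title{A short proof that a sphere of bounded curvature can enclose less volume than the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

By a theorem of Pestov and Ionin \cite{PI}, a unit disk fits inside any simple closed plane curve whose curvature is at most $1$ in absolute value. No such curve can therefore surround less area than the unit circle. Burago and Petrunin asked whether the corresponding statement about volume holds for spheres in $\mathbb R^3$. It does not: Bolan \cite{Bolan} proved that smooth spheres with principal curvatures in $[-1,1]$ can enclose volumes arbitrarily close to
\[
V=16-4\sqrt3+\left(10\sqrt3-14\right)\pi-\left(\frac{10}{3}-\sqrt3\right)\pi^2\approx3.70<\frac43\pi .
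\]

This note gives a short proof of that theorem which can be checked by hand. We take a hollow shell of thickness $0$, put one solid bump on its outside and another on its inside, and drill a tunnel through both (Figure~\ref{fig:section}). Drilling joins the two faces of the shell into one sphere, and it removes so much of the bumps that only volume $V$ remains. The surface of a bump is a level set of a single function, built from a picture in the plane. Its regularity is checked along the edges of one pentagon, and the same picture gives its topology and the volume.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.45]
\foreach \t in {0,180}{\begin{scope}[rotate=\t]
  \fill[gray!35] (2,1) circle (1);
  \fill (2,0) arc (270:210:1) arc (30:-30:1) arc (150:90:1);
  \draw[thick] (7,0)--(6,0) arc (270:180:1) arc (0:180:3) arc (0:-90:1);
  \draw[thick] (2,1) circle (1);
  \draw[dotted] (2,0)--(6,0);
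\end{scope}}
\draw[thick] (7,0) arc (90:0:1)--(8,-5) arc (0:-90:1)--(-7,-6)
  arc (270:180:1)--(-8,-1) arc (180:90:1);
\node at (2,3) {$T$}; \node at (2,1) {$C$}; \node at (-2,-1) {$-C$};
\node at (4.2,-.6) {$D_4$}; \node at (-4.2,.6) {$D_{-4}$};
\node at (-5,3) {$\Omega_+$}; \node at (4.5,-4) {$\Omega_-$};
\end{tikzpicture}
\caption{The section $x=0$ of the limiting body. The tunnel $T$ runs between the two dotted doors. All the volume is in the washer (black) and the corks $\pm C$ (gray), which are thin in the $x$ direction.}
\label{fig:section}
\end{figure}

We work with a limiting body that has sheets of thickness $0$, and thicken it only at the end. Call a surface \emph{admissible} if it is $C^{1,1}$ and its principal curvatures, which exist almost everywhere, lie in $[-1,1]$. A $C^{1,1}$ surface covered by finitely many admissible surfaces is admissible. We use only three kinds: planes; boundaries of unit neighborhoods of convex sets, whose principal curvatures lie in $[0,1]$; and the \emph{standard torus} of radii $2$ and $1$, whose principal curvatures are $1$ and $\cos\theta/(2+\cos\theta)$.

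Call an open set \emph{admissible} if, near each boundary point $p$, it is a finite disjoint union of sets each of which is one side of an admissible surface through $p$. Its \emph{face} is the surface formed by the pairs $(p,\nu)$, where $\nu$ is the unit normal pointing into such a side. Thus a sheet of thickness $0$ is counted once from each side. By the smoothing argument in the Appendix, it is enough to find a compact set of volume $V$ whose complement is admissible and has a sphere as its face.

\subsection{History}

Lagunov \cite{Lagunov} showed that a closed surface with principal curvatures in $[-1,1]$ encloses a ball of radius $2/\sqrt3-1$. For spheres, Lagunov and Fet \cite{LF} raised this to $\sqrt6/2-1$. Both bounds are sharp. Starting from Lagunov's examples, Petrunin built a genus two ``fishbowl'' enclosing less volume than the unit ball (see the appendix of \cite{Qiu1}), and Matveev reduced its thick part to the washer used below. Petrunin and Qiu proposed closing its two handles with corks. In the other direction, there is no counterexample inside an open ball of radius $2$ \cite{Qiu1}, and Qiu and Tao excluded star-shaped ones. Much of this took place on MathOverflow and is recounted in \cite{Bolan,Qiu2}.

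In 2025 Bolan \cite{Bolan} and Qiu \cite{Qiu2} independently carried out the corking, and arrived at the same thick part. Bolan lists $110$ patches and verifies by computer that they form a $C^1$ sphere. Qiu describes his example by annotated pictures and records the volumes without the calculations.

Our thick part is theirs as well, and we do not improve the constant. From Qiu we also take the picture of an S-shaped tube leading out of a thin container whose remaining shape is immaterial. Our starting point was Bolan's remark that each side of his cork lies at distance $1$ from a half-disk, and we follow Petrunin and Bolan in applying Pappus's theorem to the washer and to the top of the cork. The contribution here is to treat a handle, its cork and the wall around them as one level set, which makes the patch-by-patch verification and the Euler characteristic count unnecessary. No result of the papers above is used in the proof.

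\section{A fishbowl with a flat wall}\label{sec:fishbowl}

Write $r=2-\sqrt3$ and $t_+=\max(t,0)$. A \emph{deltoid} is the closed region between three mutually tangent unit circles. It has area $\alpha=\sqrt3-\pi/2$, and its centroid is that of the three centers.

The \emph{shell} $S$ is the boundary of the unit neighborhood of the box $[-7,7]^2\times[-5,-1]$. It is an admissible sphere containing the square $|x|,|y|\le7$ of the plane $z=0$. For $j=-4,0,4$ put
\[
\rho_j=\sqrt{x^2+(y-j)^2},\qquad D_j=\{z=0,\ \rho_j<2\}.
\]
These are three disjoint open disks in that square.

We turn plane pictures into solid ones as follows. Map $\mathbb R^3$ to the half-plane $\{(x,s):s\ge0\}$ by
\[
\Phi(x,y,z)=\left(x,\ \sqrt{(y-2)^2+(z-1)_+^2}\right),
\]
and for a function $u\ge0$ on the half-plane set
\[
\widehat u=\sqrt{(u\circ\Phi)^2+(1-z)_+^2}.
\]
Above height $1$, the level set $\widehat u=1$ is the curve $u=1$ rotated through half a turn about the line $\ell=\{y=2,\ z=1\}$. Below height $1$ it is the graph
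\begin{equation}\label{eq:graph}
z=1-\sqrt{1-u(x,|y-2|)^2}.
\end{equation}

Let $a=(0,2)$ and $f(q)=(2-|q-a|)_+$, and define the \emph{arch}
\[
A=\{z>0,\ \widehat f>1\}.
\]
Above height $1$ it is half of an open solid standard torus with axis $\ell$. Below, it consists of the two legs
\[
L_j=\left\{0<z\le1,\ \rho_j<2-\sqrt{1-(1-z)^2}\right\},\qquad j=0,4.
\]
The side of $L_j$ is also part of a standard torus. It meets the half-torus at height $1$, where both have vertical tangent planes, and it flares out to the circle $\partial D_j$.

The arch $A$ and its reflection $-A$ through the origin share the foot $D_0$, and their union has a sharp edge along $\partial D_0$. We fill in this edge with Matveev's \emph{washer} $W$. It is swept out by rotating about the $z$-axis the deltoid whose circles have centers $(\rho_0,z)=(r,0),(2,1),(2,-1)$. The last two circles contain the meridians of $\pm L_0$. By Pappus's theorem,
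\begin{equation}\label{eq:washer}
\vol W=2\pi\left(2-\frac1{\sqrt3}\right)\alpha .
\end{equation}

The \emph{tunnel} is the open set
\[
T=\big(A\cup D_0\cup(-A)\big)\setminus W .
\]
Its waist, between heights $\pm\frac12$, is part of the unit neighborhood of the disk $\{z=0,\ \rho_0\le r\}$. The waist joins $\pm L_0$ tangentially because the circles of a deltoid are tangent. So $\partial T$ consists of the two \emph{doors} $D_{\pm4}$ and an admissible annulus running from $\partial D_4$ to $\partial D_{-4}$, and $T$ is admissible away from the closed doors.

\section{Construction of the corks}

To plug the hole under the arch, we change $f$ on a pentagon. Let $b_\pm=(\pm1,r)$, and let $H$ be the union of the equilateral triangle $ab_+b_-$, which has side $2$, and the rectangle $[-1,1]\times[0,r]$ (Figure~\ref{fig:plane}). Set
\[
F(x,s)=\begin{cases}\sqrt{(1-|x|)^2+(s-r)_+^2}&\text{on }H,\\ f(x,s)&\text{off }H.\end{cases}
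\]
On $H$ this is the distance to the two vertical edges. Their points are at distance at least $2$ from $a$, so $F\ge f$. Define the \emph{bump}, the \emph{room} above it, and the \emph{cork} by
\[
Z=\{z>0,\ \widehat F\ge1\},\qquad R=\{\widehat F<1\},\qquad C=Z\setminus A .
\]
Then $A\subset Z$, and the half-space $z>0$ is the disjoint union of $Z$ and $R$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.05]
\filldraw[thick,fill=gray!35] (0,.268) arc (180:120:1) arc (-60:240:1) arc (60:0:1);
\draw[very thick] (0,0)--(0,.268);
\draw[dashed] (1,.268) arc (-60:240:2);
\draw (0,2)--(1,.268)--(1,0)--(-1,0)--(-1,.268)--cycle;
\draw[->] (-2.4,0)--(2.4,0) node[right] {$x$};
\fill (0,2) circle (.04) node[above] {$a$};
\fill (1,.268) circle (.04) node[right=4pt] {$b_+$};
\fill (-1,.268) circle (.04) node[left=4pt] {$b_-$};
\end{tikzpicture}
\caption{The pentagon $H$ and the balloon $\{F\ge1\}$. The function $F$ vanishes outside $H$ and the dashed circle.}
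\label{fig:plane}
\end{figure}

The set $\{F\ge1\}$ is a balloon on a string. It consists of the closed unit disk about $a$, the deltoid with centers $a,b_+,b_-$, and the string $\{0\}\times[0,r]$. Also $F$ vanishes unless $|x|<2$ and $s<4$. Hence
\begin{equation}\label{eq:box}
Z\subset\{|x|<2,\ -2<y<6,\ 0<z\le4\}.
\end{equation}

\begin{lemma}\label{lem:room}
The room $R$ is admissible, and the part of its face over the square $|x|,|y|\le7$ is a closed disk.
\end{lemma}

\begin{proof}
The two formulas for $F^2$ agree to first order along the edges of $H$ where they meet. Indeed, on the edge $ab_\pm$ the functions $|q-b_\pm|$ and $2-|q-a|$ have the same value and gradient, and on a vertical edge both squares vanish to first order. So $F^2$ is locally $C^{1,1}$ off the \emph{ridge} $H\cap\{x=0\}$. The map $\Phi$ is locally $C^{1,1}$ where $s>0$, while $F=(1-|x|)_+$ does not depend on $s$ for $s\le r$. Therefore $\widehat F^2$ is locally $C^{1,1}$ off the preimage of the ridge.

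On $\Phi^{-1}(H)$, the function $\widehat F$ is the distance to the union of the two half-disks $\Delta\pm(1,0,0)$, where
\[
\Delta=\{x=0,\ z\ge1,\ (y-2)^2+(z-1)^2\le r^2\}.
\]
In particular, over the ridge we have $\widehat F\ge1$, with equality only on $\Delta$. Near $\Delta$, the room is the union of the open unit neighborhoods of these two convex sets. They lie on opposite sides of the plane $x=0$, so $R$ is admissible there.

At every other point with $\widehat F=1$, the gradient of $\widehat F^2$ is nonzero. If $z<1$, its $z$-component is $2(z-1)$. If $z\ge1$, then $|\nabla F|=1$ and $s>r$, so that $\Phi$ is a submersion. Thus away from $\Delta$ the level set is a $C^{1,1}$ surface with $R$ on one side. Over $H$ it lies in the boundaries of the two convex neighborhoods. Elsewhere it lies in $\{\widehat f=1\}$, which is made of a plane and standard tori. This proves that $R$ is admissible.

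The edge of $\{F<1\}$ is an arc that starts at the origin, runs up one side of the string, goes around the balloon, and returns down the other side. Rotating it through half a turn gives a closed disk, which is the part of the face with $z\ge1$. The part with $z\le1$ is the graph \eqref{eq:graph} with $u=F$. Its domain is the square cut open along a dumbbell, made of two copies of the balloon with their strings joined end to end. This is an annulus, attached to the disk along its inner boundary, so the union is a disk.
\end{proof}

\begin{lemma}\label{lem:cork}
The volume of the cork is
\[
\vol C=\pi\left(2-\frac2{\sqrt3}\right)\alpha+(4-\sqrt3)(2-\pi)+\frac{\pi^2}3\approx1.129 .
\]
\end{lemma}

\begin{proof}
We have $C=\{z>0,\ \widehat f\le1\le\widehat F\}$. Off $\Phi^{-1}(H)$ the two functions agree and $C$ is only a surface, so it suffices to work over $H$.

Above height $1$ we get the deltoid with centers $a,b_+,b_-$, together with the string, rotated through half a turn. The centroid of the deltoid has $s=(2+2r)/3=2-2/\sqrt3$, and Pappus's theorem gives the first term.

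For $0<z<1$ put $t=\sqrt{1-(1-z)^2}$. The slice at height $z$ consists of two copies of $H\cap\{f\le t\le F\}$. The pentagon has area $\sqrt3+2r=4-\sqrt3$. From it we remove $\{f>t\}$, a $60^\circ$ sector of radius $2-t$, and $\{F<t\}$, which is two $60^\circ$ sectors of radius $t$ and two $r\times t$ rectangles. These are disjoint because $f\le F$ and $t<1$. So the slice has area
\[
2\left(4-\sqrt3-\frac\pi6(2-t)^2-\frac\pi3t^2-2rt\right)
=2(4-\sqrt3)-\frac{4\pi}3+\left(\frac{4\pi}3-4r\right)t-\pi t^2 .
\]
Since $\int_0^1t\,dz=\pi/4$, $\int_0^1t^2\,dz=2/3$ and $2+r=4-\sqrt3$, integration gives the remaining terms.
\end{proof}

\section{Assembling the body}

We now attach both bumps to the shell and drill out the tunnel with its doors:
\[
M=\big(S\cup Z\cup(-Z)\big)\setminus\big(T\cup D_4\cup D_{-4}\big).
\]

\begin{theorem}
For every $\eta>0$, some smoothly embedded sphere in $\mathbb R^3$ has all its principal curvatures in $[-1,1]$ and encloses a volume within $\eta$ of
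\[
V=16-4\sqrt3+\left(10\sqrt3-14\right)\pi-\left(\frac{10}{3}-\sqrt3\right)\pi^2 .
\]
\end{theorem}

\begin{proof}
Let $\Omega_+$ be the outside of $S$ with $Z$ removed, and $\Omega_-$ the inside of $S$ with $-Z$ removed. By \eqref{eq:box}, the bumps touch $S$ only within its flat square. Near the closure of $\pm Z$ the set $\Omega_\pm$ agrees with $\pm R$, and elsewhere it is one side of $S$. By Lemma~\ref{lem:room}, each $\Omega_\pm$ is admissible. Its face is $S$ with the square replaced by another disk, so it is a sphere.

The complement of $M$ is the disjoint union of $\Omega_+$, $\Omega_-$, $T$ and the doors. The door $D_4$ has $T$ just above it and $\Omega_-$ just below, and symmetrically $D_{-4}$ joins $T$ to $\Omega_+$. So the complement is open and $M$ is compact.

Away from the circles $\partial D_{\pm4}$, the complement is admissible because $\Omega_+$, $\Omega_-$ and $T$ are. Near a point of $\partial D_4$ put
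\[
\varphi_j=1-\sqrt{1-(2-\rho_j)_+^2},\qquad j=0,4.
\]
These functions are $C^{1,1}$ there, and they are never both positive. Locally $T=\{0<z<\varphi_4\}$ and $\Omega_-=\{z<-\varphi_0\}$, so
\[
T\cup D_4\cup\Omega_-=\{z<\varphi_4-\varphi_0\}.
\]
This is one side of a $C^{1,1}$ graph made of pieces of a plane and standard tori, and it is disjoint from $\Omega_+$. The circle $\partial D_{-4}$ is symmetric. Thus the complement of $M$ is admissible.

Its face is obtained by deleting the disk $D_{-4}$ from the face of $\Omega_+$, deleting $D_4$ from the face of $\Omega_-$, and joining the two boundary circles by the annulus of the tunnel. This is a connected sum of two spheres, hence a sphere.

Up to sets of measure zero, $M$ is the disjoint union of $W$, $C$ and $-C$. By \eqref{eq:washer} and Lemma~\ref{lem:cork},
\[
\vol M=(4-\sqrt3)\,(2\pi\alpha+4-2\pi)+\frac{2\pi^2}3=V .
\]
Lemma~\ref{lem:smooth} below now gives the required smooth spheres.
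\end{proof}

\appendix
\section{Appendix}

It remains to thicken and smooth $M$. The argument is the standard mollification, which \cite{Bolan} also invokes. It uses one classical fact: a $C^{1,1}$ surface has tubular neighborhoods. That is, locally and for small $t$, the map $(p,t)\mapsto p+t\nu(p)$ is a bi-Lipschitz parametrization of a neighborhood of the surface, and $p$ is the unique point of the surface nearest to $p+t\nu(p)$ (see \cite[\S4]{Federer}).

\begin{lemma}\label{lem:smooth}
Let $M\subset\mathbb R^3$ be a compact set whose complement is admissible, with face $\Sigma$ a sphere. Then there are smoothly embedded spheres with principal curvatures in $[-1,1]$ whose enclosed volumes tend to $\vol M$.
\end{lemma}

\begin{proof}
Let $g$ be the distance to $M$. A point just outside $M$ lies in exactly one of the local sides, and its nearest point in $M$ is its nearest point on the surface bounding that side. By compactness there is $\delta\in(0,\frac12)$ such that $(p,\nu,t)\mapsto p+t\nu$ is a homeomorphism from $\Sigma\times(0,\delta)$ onto $\{0<g<\delta\}$, under which $g=t$ and $\nabla g=\nu$. On this set $\nabla g$ is locally Lipschitz. Almost everywhere its derivative has eigenvalues $0$ and $\kappa_i/(1+t\kappa_i)$, where the $\kappa_i$ are the principal curvatures at $p$. Hence $\|\nabla^2g\|\le1/(1-g)$.

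Fix $0<\varepsilon<\delta/2$, and let $h$ be the convolution of $g$ with a smooth probability density supported in the ball of radius $\varepsilon/3$. Then $|h-g|\le\varepsilon/3$, so the level set $\{h=\varepsilon\}$ lies in the layer $2\varepsilon/3\le g\le4\varepsilon/3$. Within distance $\varepsilon/3$ of this layer we have $0<g<2\varepsilon$, and so $\|\nabla^2g\|\le1/(1-2\varepsilon)\le2$. It follows that on the layer
\[
\|\nabla^2h\|\le\frac1{1-2\varepsilon},\qquad|\nabla h-\nabla g|\le\varepsilon .
\]
Thus $h$ increases strictly along each normal segment crossing the layer, and takes the value $\varepsilon$ exactly once on it. The level set is therefore a smooth surface homeomorphic to $\Sigma$. Its principal curvatures are bounded in absolute value by
\[
\frac{\|\nabla^2h\|}{|\nabla h|}\le\lambda=\frac1{(1-\varepsilon)(1-2\varepsilon)} .
\]
It bounds the body $\{h\le\varepsilon\}$, which contains $M$ and is contained in $\{g\le2\varepsilon\}$. Dilating by $\lambda$ brings the curvatures into $[-1,1]$. As $\varepsilon\to0$ we have $\lambda\to1$, and the volume tends to $\vol M$.
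\end{proof}

\begin{thebibliography}{9}

\bibitem{Bolan}
M. Bolan, \emph{Genus zero surfaces with volume and principal curvature less than a unit sphere}, arXiv:2512.19659 (2025).

\bibitem{Federer}
H. Federer, \emph{Curvature measures}, Trans. Amer. Math. Soc. \textbf{93} (1959), 418--491.

\bibitem{Lagunov}
V. N. Lagunov, \emph{On the greatest ball imbedded in a closed surface, I, II} (Russian), Sibirsk. Mat. Zh. \textbf{1} (1960), 205--232; \textbf{2} (1961), 874--883.

\bibitem{LF}
V. N. Lagunov and A. I. Fet, \emph{Extremal problems for surfaces of prescribed topological type, I, II} (Russian), Sibirsk. Mat. Zh. \textbf{4} (1963), 145--176; \textbf{6} (1965), 1026--1036. Part I translated by R. L. Bishop, arXiv:1903.01224.

\bibitem{PI}
G. Pestov and V. Ionin, \emph{On the largest possible circle imbedded in a given closed curve} (Russian), Dokl. Akad. Nauk SSSR \textbf{127} (1959), 1170--1172.

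\bibitem{Qiu1}
H. Qiu, \emph{On the curvature bounded sphere problem in $\mathbb R^3$}, arXiv:2507.06245 (2025).

\bibitem{Qiu2}
H. Qiu, \emph{Supersqueezed sphere}, arXiv:2511.12598 (2025).

\end{thebibliography}

\end{document}
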